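\documentclass[12pt]{amsart}
\title{The heat trace on spheres and Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\begin{abstract}
We give a short proof of Polterovich's formula for the heat trace
coefficients of spheres. It consists in applying Taylor's formula to the
heat evolution of a Gaussian in the chordal distance. A single argument
covers all dimensions and the whole range $\omega\ge 2n$ of the summation
parameter. It uses neither special functions nor any prior knowledge of
heat kernel asymptotics.
\end{abstract}
\maketitle

\section{Introduction and main results}
\subsection{Heat trace asymptotics on spheres}
Denote by $\Delta$ the non-negative Laplacian of the unit sphere
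$S^d\subset\mathbb R^{d+1}$, $d\ge1$. Its spectrum consists of the numbers
$\lambda_k=k(k+d-1)$, $k\ge 0$, taken with multiplicities
$$
\mu_0=1,\qquad \mu_k=\frac{(2k+d-1)(k+d-2)!}{k!\,(d-1)!},\quad k\ge1.
$$
The heat invariants $a_{n,d}$ are defined by
$$
\sum_{k=0}^\infty\mu_k e^{-t\lambda_k}\sim
\sum_{n=0}^\infty a_{n,d}\,t^{n-d/2},\qquad t\to0+.
$$
Our purpose is to give a simple proof of the main theorem of [P3].

\begin{theorem}[Polterovich]
\label{main}
Let $n\ge1$ and $\omega\ge2n$ be integers. Then
\begin{equation}
\label{formula}
a_{n,d}=\sum_{j=1}^{\omega}
\frac{2(-1)^n\,\Gamma(\omega+\frac d2+1)}{(\omega-j)!\,(j+n)!\,(2j+d)!}
\sum_{k=1}^j(-1)^k\binom{2j+d-1}{j-k}\mu_k\lambda_k^{j+n}.
\end{equation}
\end{theorem}

The proof in [P3] has two stages. The range $\omega\ge3n$ is obtained from
the general formula of [P2], which rests on the Agmon--Kannai resolvent
expansion [AK], by means of the Morse lemma and Legendre polynomials. To reach
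$\omega\ge2n$, the sum is then evaluated by hypergeometric transformations,
separately for odd and even $d$, and identified with expressions of the type
found in [CW]. None of these steps is needed below. The bound $\omega\ge2n$
comes directly from an elementary estimate, Lemma \ref{estimate}.

\subsection{Combinatorial identities}
Two identities that required separate combinatorial proofs in [Z] and [P3]
now follow at once, by setting $d=1$ and $d=3$.

\begin{corollary}
\label{identities}
If $n\ge1$ and $\omega\ge2n$, then
\begin{gather*}
\sum_{j=0}^{\omega}\frac1{(\omega-j)!\,(j+n)!\,(2j+1)}
\sum_{k=0}^j\frac{(-1)^kk^{2j+2n}}{(j-k)!\,(j+k)!}=0,\\
\sum_{j=0}^{\omega}\frac{\Gamma(\omega+5/2)}{(\omega-j)!\,(j+n)!\,(2j+3)}
\sum_{l=0}^{j+1}\frac{(-1)^ll^2(l^2-1)^{j+n}}{(j+l+1)!\,(j-l+1)!}
=\frac{(-1)^{n+1}\sqrt\pi}{8\cdot n!}.
\end{gather*}
\end{corollary}

\subsection{Related work}
The expansion we use (Lemma \ref{taylor}) has the same form as Theorem 1.1 of
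Hitrik and Polterovich [HP] on Schr\"odinger operators in Euclidean space.
There it is deduced from the method of [P2], and its connection with
Kantorovitz's non-commutative Taylor formula [K] is pointed out. Counting
orders of iterated commutators, as we do in Lemma \ref{estimate}, goes back to
[AK] and [P1]. The use of the chordal distance is taken from [P3], and the
binomial summation in section 3.2 is the one in [P2, section 4.2]. What we add
is the uniform estimate of Lemma \ref{estimate}, and the observation that it
reduces the expansion to Taylor's formula for one real function, with exactly
the remainder that Theorem \ref{main} requires.

Weingart [We] gave another proof of the formula of [P2], valid for
$\omega\ge n$, starting from the off-diagonal Minakshisundaram--Pleijel
expansion. His result concerns the geodesic distance and does not contain
Theorem \ref{main}; indeed, (\ref{formula}) is false for $\omega=2n-1$. The
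commutation relation in (\ref{relations}) is one of the $\mathfrak{sl}_2$
relations that also appear in [We].

\subsection{Structure of the paper}
Sections 2 and 3 contain the complete proof of Theorem \ref{main}. The heat
kernel is expanded in section 2, and the coefficients are read off in
section 3. In section 4, which is not needed for the theorem, we deduce
Corollary \ref{identities} and show that the bound $2n$ cannot be lowered in
any dimension.

\section{Heat kernel and Taylor's formula}
\subsection{A Gaussian on the sphere}
Fix $o\in S^d$, let $r$ be the geodesic distance from $o$, and put
$$
v(x)=\tfrac14|x-o|^2=\sin^2(r/2),\qquad G(t,x)=t^{-d/2}e^{-v(x)/t}.
$$
Both functions are smooth on the whole sphere. In the variable $v$ the radial
Laplacian $-\partial_r^2-(d-1)\cot r\,\partial_r$ equals
$-v(1-v)\partial_v^2-\frac d2(1-2v)\partial_v$. Thus, on functions of $v$,
\begin{equation}
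\label{laplacian}
\Delta=D(D+d-1)-B,\quad\text{where}\quad
D=v\partial_v,\quad B=v\partial_v^2+\tfrac d2\partial_v.
\end{equation}
Direct differentiation gives
\begin{equation}
\label{relations}
BD=(D+1)B,\qquad BG=\partial_tG.
\end{equation}
Let $L=\partial_t+\Delta$ be the heat operator.

\begin{lemma}
\label{estimate}
For each $m\ge0$ there is a constant $C_m$ such that
$$
|L^mG(t,x)|\le C_m\,t^{-2m/3-d/2},\qquad 0<t\le1,\quad x\in S^d.
$$
\end{lemma}
\noindent{\bf Proof.}
By (\ref{relations}) we have $BD^a\partial_t^bG=(D+1)^a\partial_t^{b+1}G$, and
hence
\begin{equation}
\label{step}
L\,D^a\partial_t^bG=D^{a+1}(D+d-1)\,\partial_t^bG+
\bigl(D^a-(D+1)^a\bigr)\partial_t^{b+1}G.
\end{equation}
Assign to $D^a\partial_t^bG$ the weight $a+3b$. The highest power of $D$
cancels in the last bracket, so every term on the right has weight at most
$a+3b+2$. By induction, $L^mG$ is a linear combination, with constant
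coefficients, of functions $D^a\partial_t^bG$ with $a+3b\le2m$. In particular
$b\le 2m/3$. Each of these functions has the form
$t^{-b-d/2}q(v/t)e^{-v/t}$ with a polynomial $q$, and $q(y)e^{-y}$ is bounded
for $y\ge0$. \qed

\subsection{Expansion of the heat kernel}
We use only the basic properties of the heat semigroup of a closed manifold
(see [Ch, Chapter VI]): for $t>0$ the operator $e^{-t\Delta}$ has a smooth
kernel $K(t,x,y)$, it does not increase the supremum norm, and its trace is
the integral of $K(t,x,x)$.

\begin{lemma}
\label{taylor}
For each integer $M\ge0$, as $t\to0+$,
\begin{equation}
\label{expansion}
(4\pi)^{d/2}K(t,o,o)=\sum_{m=0}^M\frac{(-t)^m}{m!}\,L^mG(t,o)
+O\bigl(t^{(M+1)/3-d/2}\bigr).
\end{equation}
\end{lemma}
\noindent{\bf Proof.}
By Lemma \ref{estimate} the $m$-th term is $O(t^{m/3-d/2})$. The statement for
one value of $M$ therefore implies it for all smaller values, and we may assume
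$M\ge3d/2$. Fix $t\in(0,1]$ and set
$$
h(s)=\bigl(e^{-(t-s)\Delta}G(s,\cdot)\bigr)(o),\qquad 0<s\le t.
$$
Since $G$ is smooth, so is $h$, and
$h^{(m)}(s)=\bigl(e^{-(t-s)\Delta}(L^mG)(s,\cdot)\bigr)(o)$. Consequently
$$
h^{(m)}(t)=L^mG(t,o),\qquad |h^{(m)}(s)|\le C_m\,s^{-2m/3-d/2}.
$$
For $0<\varepsilon<t$, Taylor's formula at the point $t$ gives
\begin{align*}
\Bigl|h(\varepsilon)-\sum_{m=0}^M\frac{(\varepsilon-t)^m}{m!}L^mG(t,o)\Bigr|
&\le\int_\varepsilon^t\frac{(s-\varepsilon)^M}{M!}\,|h^{(M+1)}(s)|\,ds\\
&\le\frac{C_{M+1}}{M!}\int_0^ts^{(M+1)/3-d/2-1}\,ds.
\end{align*}
The last integral converges and is a constant multiple of $t^{(M+1)/3-d/2}$.

Now let $\varepsilon\to0$. The function $G(\varepsilon,\cdot)$ is positive and
tends to zero uniformly outside any neighborhood of $o$. Its integral over
$S^d$ tends to $\int_{\mathbb R^d}e^{-|y|^2/4}dy=(4\pi)^{d/2}$: substitute
$r=\sqrt\varepsilon\,|y|$ in polar coordinates and use dominated convergence,
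with $\sin(r/2)\ge r/\pi$ and $\sin r\le r$. Hence
$$
h(\varepsilon)=\int_{S^d}K(t-\varepsilon,o,x)\,G(\varepsilon,x)\,dx
\longrightarrow(4\pi)^{d/2}K(t,o,o),
$$
and (\ref{expansion}) follows. \qed

\section{Proof of Theorem \ref{main}}
\subsection{Powers of the Laplacian}
We write $(c)_j=c(c+1)\cdots(c+j-1)$, $(c)_0=1$. By (\ref{laplacian}),
\begin{equation}
\label{monomial}
\Delta v^j=\lambda_jv^j-j\bigl(j-1+\tfrac d2\bigr)v^{j-1}.
\end{equation}

\begin{lemma}
\label{powers}
For $i\ge1$ and $j\ge0$,
$$
(\Delta^iv^j)(o)=\frac{j!\,(\frac d2)_j\,(d-1)!}{(2j+d-1)!}
\sum_{k=1}^j(-1)^k\binom{2j+d-1}{j-k}\mu_k\lambda_k^i.
$$
\end{lemma}
\noindent{\bf Proof.}
Consider the formal series $R_j=\sum_{i\ge0}(\Delta^iv^j)(o)\,z^{-i-1}$. Then
$R_0=1/z$. For $j\ge1$ we have $v^j(o)=0$, so (\ref{monomial}) gives
$(z-\lambda_j)R_j=-j(j-1+\frac d2)R_{j-1}$. Therefore
$$
R_j=\frac{(-1)^jj!\,(\frac d2)_j}{\prod_{k=0}^j(z-\lambda_k)}
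=j!\,(\tfrac d2)_j\sum_{k=0}^j\frac1{z-\lambda_k}
\prod_{\substack{0\le p\le j\\p\ne k}}\frac1{\lambda_p-\lambda_k}.
$$
Since $\lambda_p-\lambda_k=(p-k)(p+k+d-1)$, for $k\ge1$ the last product equals
$$
\frac{(-1)^k}{k!\,(j-k)!}\cdot\frac{(2k+d-1)(k+d-2)!}{(j+k+d-1)!}
=\frac{(-1)^k(d-1)!\,\mu_k}{(2j+d-1)!}\binom{2j+d-1}{j-k}.
$$
Take the coefficient of $z^{-i-1}$. The term $k=0$ does not contribute, because
$\lambda_0=0$ and $i\ge1$. \qed

\subsection{Computation of heat invariants}
By homogeneity the heat trace equals $\vol(S^d)K(t,o,o)$, and by the
duplication formula $(4\pi)^{-d/2}\vol(S^d)=\Gamma(\frac d2)/(d-1)!$.
Apply Lemma \ref{taylor} with $M=\omega+n$. The hypothesis $\omega\ge2n$ means
that $M\ge3n$, so the remainder is $o(t^{n-d/2})$. Hence $a_{n,d}$ is
$\Gamma(\frac d2)/(d-1)!$ times the coefficient of $t^{n-d/2}$ in the sum in
(\ref{expansion}).

To find this coefficient, expand $L^m=(\partial_t+\Delta)^m$ by the binomial
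theorem, and expand $G$ in powers of $v$. By (\ref{laplacian}), $\Delta$ lowers
the order of vanishing at $v=0$ by at most one, so only the powers $v^j$ with
$j\le i$ contribute to $\Delta^iG(t,o)$. Since
$(-t)^l\partial_t^l\,t^{-c}=(c)_l\,t^{-c}$, the sum in (\ref{expansion}) equals
$$
\sum_{i+l\le M}\frac{(-t)^{i+l}}{i!\,l!}\,\partial_t^l\Delta^iG(t,o)
=\sum_{i+l\le M}\sum_{j=0}^i\frac{(-1)^{i+j}(j+\frac d2)_l}{i!\,j!\,l!}\,
(\Delta^iv^j)(o)\,t^{i-j-d/2}.
$$
The power $t^{n-d/2}$ occurs when $i=j+n$, and the condition $i+l\le M$ then
reads $j+l\le\omega$. Summing over $l$ by the identity
$\sum_{l=0}^N(c)_l/l!=(c+1)_N/N!$, which is immediate by induction on $N$, we
get
$$
a_{n,d}=\frac{\Gamma(\frac d2)}{(d-1)!}\sum_{j=0}^\omega
\frac{(-1)^n\,\Gamma(\omega+\frac d2+1)}{(\omega-j)!\,\Gamma(j+\frac d2+1)}
\cdot\frac{(\Delta^{j+n}v^j)(o)}{j!\,(j+n)!}.
$$
Insert Lemma \ref{powers} and use
$\Gamma(\frac d2)(\frac d2)_j/\Gamma(j+\frac d2+1)=2/(2j+d)$. The result is
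(\ref{formula}), and Theorem \ref{main} is proved. \qed

\section{The identities and the bound on $\omega$}
\subsection{Proof of Corollary \ref{identities}}
By Poisson summation, the heat traces of $S^1$ and $S^3$ are
$$
\sum_{k\in\mathbb Z}e^{-tk^2}=\sqrt\pi\,t^{-1/2}+O(t^\infty),\qquad
e^t\sum_{l\ge1}l^2e^{-tl^2}=\frac{\sqrt\pi}4\,e^t\,t^{-3/2}+O(t^\infty).
$$
Thus $a_{n,1}=0$ and $a_{n,3}=\sqrt\pi/(4\cdot n!)$ for $n\ge1$. Substitute
these values in (\ref{formula}). For $d=1$ we have $\mu_k=2$ and
$\lambda_k=k^2$. For $d=3$ we have $\mu_k=l^2$ and $\lambda_k=l^2-1$, where
$l=k+1$. This gives both identities, since the additional terms in them
($k=0$ in the first, $l=0,1$ in the second) vanish. \qed

\subsection{Sharpness}
We claim that for all $n,d\ge1$, subtracting from $a_{n,d}$ the right-hand side
of (\ref{formula}) with $\omega=2n-1$ leaves
\begin{equation}
\label{defect}
\frac{(-1)^n\,\Gamma(2n+\frac d2)}{3^n\,n!\,(d-1)!}\ne0.
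\end{equation}
The evaluation of the coefficient in section 3.2 is valid for every
$\omega\ge0$. So the difference in question is $\Gamma(\frac d2)/(d-1)!$ times
the coefficient of $t^{n-d/2}$ in the term $m=3n$ of (\ref{expansion}). The
functions $D^a\partial_t^bG$ with $a\ge1$ vanish at $o$. Hence only
$\partial_t^{2n}G$ contributes, and it has the largest possible weight $6n$.

Write $\xi^a\eta^b$ for $D^a\partial_t^bG$. The part of (\ref{step}) that
raises the weight by exactly two is $T=\xi^2-\eta\,\partial_\xi$. We have
$$
\sum_{m\ge0}\frac{s^m}{m!}\,T^m1=
\exp\bigl(s\xi^2-s^2\xi\eta+\tfrac13s^3\eta^2\bigr),
$$
because both sides solve $\partial_sf=Tf$ with $f|_{s=0}=1$. It follows that
$\partial_t^{2n}G$ enters $L^{3n}G/(3n)!$ with coefficient $1/(3^nn!)$. Since
$\partial_t^{2n}G(t,o)=(\frac d2)_{2n}\,t^{-2n-d/2}$, we obtain
(\ref{defect}). \qed

\section*{References}

\noindent [AK] S. Agmon, Y. Kannai, On the asymptotic behavior of spectral
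functions and resolvent kernels of elliptic operators, Israel J. Math. 5
(1967), 1--30.

\smallskip
\noindent [CW] R.S. Cahn, J.A. Wolf, Zeta functions and their asymptotic
expansions for compact symmetric spaces of rank one, Comment. Math. Helv. 51
(1976), 1--21.

\smallskip
\noindent [Ch] I. Chavel, Eigenvalues in Riemannian geometry, Academic Press,
1984.

\smallskip
\noindent [HP] M. Hitrik, I. Polterovich, Regularized traces and Taylor
expansions for the heat semigroup, arXiv:math/0105163.

\smallskip
\noindent [K] S. Kantorovitz, $C^n$-operational calculus, non-commutative
Taylor formula and perturbation of semigroups, J. Funct. Anal. 113 (1993).

\smallskip
\noindent [P1] I. Polterovich, A commutator method for computation of heat
invariants, arXiv:math/9805047.

\smallskip
\noindent [P2] I. Polterovich, Heat invariants of Riemannian manifolds,
Israel J. Math. 119 (2000), 239--252.

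\smallskip
\noindent [P3] I. Polterovich, Combinatorics of the heat trace on spheres,
arXiv:math/0105072.

\smallskip
\noindent [We] G. Weingart, A characterization of the heat kernel coefficients,
arXiv:math/0105144.

\smallskip
\noindent [Z] D. Zeilberger, Proof of an identity conjectured by Iossif
Polterovitch that came up in the Agmon--Kannai asymptotic theory of the heat
kernel, online note, 2000.
\end{document}
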